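\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\W}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\intO}{\int_\Omega}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title{\bfseries The crystalline Cahn--Hilliard equation:\\ sharp-interface limit and\\ stability of facets}
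\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Phase-field computations of faceted crystals rely on the expectation that the Cahn--Hilliard equation with a crystalline anisotropy approximates the corresponding Mullins--Sekerka problem. We prove this in two and three dimensions for the logarithmic free energy. As long as the facets of a polyhedral solution satisfy the strict form of the classical condition against facet breaking, all weak solutions with well-prepared initial energy converge to it. The $L^1$-error is of order $\ep|\ln\ep|$, which is optimal up to the logarithm. Conversely, convergence to a polyhedral solution is impossible on any time interval in which some facet violates the non-strict condition. The estimates hold for the crystalline anisotropy itself and, uniformly, for its regularizations.
\end{abstract}

\section{Introduction}

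The anisotropic Cahn--Hilliard equation
\begin{subequations}\label{CH}
\begin{alignat}{2}
\partial_t\varphi&=\Delta\mu &&\quad\text{in }(0,T)\times\Omega,\\
\mu&=-\ep\Div A'(\nabla\varphi)+\ep^{-1}F'(\varphi)&&\quad\text{in }(0,T)\times\Omega,
\end{alignat}
\end{subequations}
with natural boundary conditions, models two phases that exchange mass by diffusion and are separated by a layer of width $\ep$. Here $F$ is a double-well potential and $A=\frac12\gamma^2$, where $\gamma(\nu)$ is the energy density of an interface with normal $\nu$. The equilibrium form of a crystal is the Wulff shape
\[
\W=\{z\in\R^d: z\cdot p\le\gamma(p)\text{ for all }p\in\R^d\}.
\]
The anisotropy is called \emph{crystalline} if $\W$ is a polytope, such as a cube or a hexagonal prism. Phase-field models with nearly crystalline anisotropies are used to compute faceted growth, see \cite{BGN,DKCG}. For the logarithmic potential and a continuously differentiable, strongly convex $A$, Garcke, Knopf and Wittmann \cite{GKW} established the well-posedness of \eqref{CH} at fixed $\ep$.

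As $\ep\to0$, one expects a crystal $K(t)$ that evolves by the Mullins--Sekerka problem
\begin{equation}\label{MS}
-\Delta\mu=2\beta\,V\,\mathcal H^{d-1}|_{\partial K}\quad\text{in }\Omega,
\qquad -2\beta\mu=\sigma\kappa_\gamma\quad\text{on }\partial K .
\end{equation}
Here $\pm\beta$ are the wells of $F$, $\sigma>0$ is a constant, $V$ is the normal velocity, and $\kappa_\gamma$ is the anisotropic mean curvature. In the crystalline case, a common approach is to look for polyhedra whose facets move in parallel and to impose the second relation, the Gibbs--Thomson law, on average over each facet. See Gurtin and Matias \cite{GM}, Giga and Rybka \cite{GR1}, and G\'orka \cite{Go} for models of this kind. Since $\mu$ varies along a facet, the facet may however prefer to break or bend. Variational criteria for this were developed at the sharp-interface level by Bellettini, Novaga and Paolini \cite{BNP} and by Giga and Rybka \cite{GR2}.

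In the isotropic case, \eqref{MS} was derived formally by Pego \cite{Pe} and rigorously, for smooth solutions, by Alikakos, Bates and Chen \cite{ABC}. We refer to \cite{Ch,Le} for weak and conditional convergence results and to \cite{SP} for recent work on rates. For smooth anisotropies, the Gibbs--Thomson law has been obtained in stationary settings \cite{CNP,GK}. Crystalline limits are known for the Allen--Cahn equation \cite{BN,GOS}, where a comparison principle is available. To our knowledge, no convergence theorem for \eqref{CH} with a crystalline anisotropy has appeared. The equation has no comparison principle, and the spectral method of \cite{ABC} needs a smooth interface and a linearized operator, neither of which exists here.

In this paper we show that the facet criterion decides whether a polyhedral solution is the limit of \eqref{CH}. If all facets are \emph{strictly stable} on $[0,T]$, then solutions with well-prepared data satisfy
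\[
\sup_{t\in[0,T]}\norm{\varphi(t)-\beta(1-2\chi_{K(t)})}_{L^1(\Omega)}\le C\ep|\ln\ep| .
\]
Only the energy and the $L^1$-distance of the initial data are restricted, and $K(t)$ need not be convex or connected. If some facet is \emph{unstable} at some time in $[0,T]$, then no sequence of well-prepared solutions converges to the polyhedral solution. We do not treat the borderline between these two cases, nor the evolution after a facet has broken. Our arguments do not use the uniform strict separation property, which was left open for $d=3$ in \cite{GKW} and is not settled here.

The proof combines three ingredients. The first is a calibrated excess energy of the type introduced by Fischer, Laux and Simon \cite{FLS}; see \cite{LSU} for smooth anisotropies and \cite{FHLS} for the isotropic Mullins--Sekerka problem. The second is the fact that a crystalline energy grows \emph{linearly} away from a finite-dimensional family of polyhedra. Figalli and Zhang \cite{FZ} discovered this for sets near the Wulff shape. We prove a diffuse-interface version near every strictly stable polyhedron. The third is a comparison polyhedron that is steered by a feedback law, which absorbs the logarithmic singularities of $\nabla\mu$ at the edges.

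Section~\ref{S2} contains the assumptions and the main results. In Section~\ref{S3} we study polyhedra and their potentials, and in Section~\ref{S4} we compare a phase field with a polyhedron at a fixed time. Convergence is proved in Section~\ref{S5}, and the necessity of facet stability in Section~\ref{S6}.

\section{Preliminaries and main results}\label{S2}

\subsection{Notation}

Integrals over domains, facets and edges are taken with respect to the Hausdorff measure of the corresponding dimension. We write $|S|$ for that measure and $\mean g_S$ for the mean of $g$ over $S$. The Jacobian of a vector field $X$ is $DX$, so that $DX^Tp=\nabla(X\cdot p)$ for $p\in\R^d$. We set $s_\pm=\max\{\pm s,0\}$. The symbol $O(a)$ denotes a quantity bounded in modulus by $Ca$. Constants never depend on $\ep$, on the function $\gamma_\ep$ below, or on the phase field.

\subsection{General assumptions}

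The following assumptions hold throughout.
\begin{enumerate}[label=$(\mathbf{A\arabic*})$]
\item $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded Lipschitz domain, $T>0$ and $\ep\in(0,1)$.
\item $\W$ is a compact convex polytope with $0$ in its interior, and $\gamma(p)=\max_{z\in\W}z\cdot p$. The set of outer unit normals of the facets of $\W$ is denoted by $\cN$.
\item The anisotropy used in \eqref{CH} is a convex, positively one-homogeneous function $\gamma_\ep$ with $\gamma\le\gamma_\ep\le2\gamma$. The choice $\gamma_\ep=\gamma$ is allowed.
\item For some $0<\theta<\theta_c$ and all $s\in[-1,1]$,
\[
F(s)=\tfrac\theta2\big[(1+s)\ln(1+s)+(1-s)\ln(1-s)\big]-\tfrac{\theta_c}2s^2+\mathrm{const},
\]
where the constant is chosen such that $\min F=0$.
\end{enumerate}
The function $F$ vanishes at two points $\pm\beta\in(-1,1)$ and satisfies $F(s)\ge c(|s|-\beta)^2$. We set
\[
\sigma=\int_{-\beta}^\beta\sqrt{2F},\qquad
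e_\ep(\varphi)=\frac\ep2\gamma_\ep(\nabla\varphi)^2+\frac1\ep F(\varphi),\qquad
E_\ep(\varphi)=\intO e_\ep(\varphi).
\]

\subsection{Weak solutions of the Cahn--Hilliard equation}

\begin{definition}
A weak solution of \eqref{CH} is a pair
\[
\varphi\in L^\infty(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)')\subset C([0,T];L^2(\Omega)),\qquad \mu\in L^2(0,T;H^1(\Omega))
\]
with $|\varphi|\le1$ such that, at almost every time,
\begin{align}
\langle\partial_t\varphi,\zeta\rangle&=-\intO\nabla\mu\cdot\nabla\zeta,\label{WF}\\
E_\ep(\eta)&\ge E_\ep(\varphi)+\intO\mu\,(\eta-\varphi)-\frac{\theta_c}{2\ep}\intO(\eta-\varphi)^2\label{VI}
\end{align}
for all $\zeta,\eta\in H^1(\Omega)$ with $|\eta|\le1$.
\end{definition}

Inequality \eqref{VI} says that $\mu+\theta_c\varphi/\ep$ is a subgradient of the convex functional $E_\ep+\frac{\theta_c}{2\ep}\norm{\cdot}_{L^2}^2$. The chain rule \cite[Lemme~3.3]{Br}, applied in the Hilbert space $H^1(\Omega)'$, therefore shows that $E_\ep(\varphi)$ is absolutely continuous on $[0,T]$ with
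\begin{equation}\label{EN}
\ddt E_\ep(\varphi)=-\intO|\nabla\mu|^2 .
\end{equation}

\begin{remark}
Weak solutions exist for every $\varphi_0\in H^1(\Omega)$ with $|\varphi_0|\le1$ and $|\mean{\varphi_0}_\Omega|<1$. If $\gamma_\ep^2$ is $C^1$ and strongly convex, they are provided by the existence theorem of \cite{GKW}, since \eqref{VI} follows from the usual weak formulation by convexity. In general, one approximates $\gamma_\ep$ locally uniformly by such anisotropies. Then \eqref{EN} bounds $\nabla\varphi$, $\nabla\mu$ and $\partial_t\varphi$, and \eqref{VI} with $\eta=\pm1$ bounds $\mean\mu_\Omega$. Compactness of $\varphi$ in $C([0,T];L^2(\Omega))$ and lower semicontinuity permit passage to the limit. We never need uniqueness.
\end{remark}

\subsection{Polyhedral solutions of the Mullins--Sekerka problem}

\begin{definition}\label{DEF:ADM}
An open set $K\subset\subset\Omega$ with Lipschitz boundary $\Gamma$ is an \emph{admissible polyhedron} if the following holds.
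\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\Gamma$ is the union of facets $S_1,\dots,S_N$ with disjoint relative interiors. Each $S_i$ is a closed segment if $d=2$, and the closure of a flat polygonal Lipschitz domain if $d=3$. The outer normal $\nu$ of $K$ has a constant value $\nu_i\in\cN$ on $S_i$.
\item For $y\in\Gamma$ let $I(y)=\{i:y\in S_i\}$. The vectors $\nu_i$, $i\in I(y)$, are linearly independent, and there is $z_y\in\W$ with
\[
\{n\in\cN:z_y\cdot n=\gamma(n)\}=\{\nu_i:i\in I(y)\}.
\]
\end{enumerate}
\end{definition}

Condition (ii) asks that facets meet as they do on $\W$. Suppose that $\W$ is \emph{simple}, i.e., exactly $d$ facets meet at each vertex, as for all polygons and prisms. Then every convex polytope with the same normal fan as $\W$ is admissible, and so is every finite union of such polytopes with disjoint closures. If $\W$ is a cube, an L-shaped block is a non-convex example.

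For an admissible $K$ we write
\[
\varphi_K=\beta(1-2\chi_K),\qquad P(K)=\int_\Gamma\gamma(\nu),\qquad \W_i=\{z\in\W:z\cdot\nu_i=\gamma(\nu_i)\}.
\]
For small $a\in\R^N$, the admissible polyhedron obtained by translating the plane of each $S_i$ by $a_i\nu_i$ is denoted by $K^a$. Let $\tau_i$ be the outer conormal of $S_i$. On an edge $S_i\cap S_j$ (a point if $d=2$) we put $\alpha_i=z\cdot\tau_i$ with $z\in\W_i\cap\W_j$. This does not depend on $z$, because $\tau_i$ lies in the span of $\nu_i$ and $\nu_j$. The total crystalline curvature of $S_i$ is $k_i=\int_{\partial S_i}\alpha_i$.

We associate with $K$ a velocity $V=V(K)\in\R^N$ and a potential $\mu_K\in H^1(\Omega)$ by
\begin{subequations}\label{LIN}
\begin{alignat}{2}
\intO\nabla\mu_K\cdot\nabla\zeta&=2\beta\sum_iV_i\int_{S_i}\zeta&&\quad\text{for all }\zeta\in H^1(\Omega),\label{LIN1}\\
\int_{S_i}f_K&=k_i&&\quad\text{for all $i$, where } f_K=-2\beta\mu_K/\sigma.\label{LIN2}
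\end{alignat}
\end{subequations}

\begin{definition}
A family of admissible polyhedra $K(t)$, $t\in[0,T]$, is a \emph{polyhedral solution} if, near each $t_0$, it has the form $K(t)=K(t_0)^{a(t)}$ with $a\in C^1$, $a(t_0)=0$ and $\dot a(t)=V(K(t))$.
\end{definition}

\subsection{Stability of facets}

If $S_i$ is displaced outwards by a small multiple of $g\in H^1(S_i)$, the formal first variation of $P-\int_Kf_K$, with $f_K$ held fixed, is
\begin{equation}\label{Q}
Q_i(g)=\int_{S_i}\max_{z\in\W_i}(-z\cdot\nabla g)+\int_{\partial S_i}\alpha_ig-\int_{S_i}f_Kg .
\end{equation}
Here $\nabla g$ is the tangential gradient. By \eqref{LIN2}, adding a constant to $g$ does not change $Q_i(g)$.

\begin{definition}
An admissible polyhedron is \emph{stable} if $Q_i(g)\ge0$ for all $i$ and all $g\in H^1(S_i)$. It is \emph{strictly stable} if there is $\kappa>0$ such that
\begin{equation}\label{STAB}
Q_i(g)\ge\kappa\int_{S_i}|g-\mean g_{S_i}|\qquad\text{for all $i$ and all }g\in H^1(S_i).
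\end{equation}
\end{definition}

Stability is the test-function form of the usual requirement that each facet carry a Cahn--Hoffman field with divergence $f_K$, cf.\ \cite{BNP,GR2}. For $d=2$ it is explicit. Identify $S_i$ with $[0,l]$ and $\W_i$ with an interval by means of the tangential coordinate, and put $z(s)=-\alpha_i(0)+\int_0^sf_K$. Then $Q_i(g)=\int_0^l\max_{z'\in\W_i}(z(s)-z')g'(s)\,\mathrm ds$. Thus stability means $z(s)\in\W_i$ for all $s$. Strict stability means that, in addition, $z(s)$ has distance at least $c\min\{s,l-s\}$ from the endpoints of $\W_i$.

\begin{proposition}\label{PROP:ODE}
Let $K$ be an admissible polyhedron.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Problem \eqref{LIN} has a unique solution, and $V(K^a)$ is smooth in $a$. Hence a unique polyhedral solution starts from $K$, locally in time.
\item If $K$ is strictly stable, then so is $K^a$ for all small $a$, with a common constant $\kappa$.
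\item Let $\W$ be simple. If $K$ consists of finitely many translates of the interior of $R\W$, $R>0$, with disjoint closures, then $V(K)=0$ and $K$ is strictly stable.
\end{enumerate}
\end{proposition}

The proof is given in Section~\ref{S3}. In particular, for any given $T$, every polyhedral solution that starts close enough to a configuration as in (c) exists and is strictly stable on $[0,T]$.

\subsection{The sharp-interface limit}

We measure the distance between a phase field and a polyhedron by
\[
\Theta(\varphi,K)=\norm{\varphi-\varphi_K}_{L^1(\Omega)}+|E_\ep(\varphi)-\sigma P(K)| .
\]

\begin{theorem}\label{THM:CONV}
Let $K(t)$, $t\in[0,T]$, be a polyhedral solution that is strictly stable at every time. There are $C,\delta_0>0$, depending only on $\Omega$, $\gamma$, $F$ and this solution, with the following property. Every weak solution of \eqref{CH} with
\[
\delta:=\ep+\Theta(\varphi(0),K(0))\le\delta_0
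\]
satisfies
\begin{equation}\label{MAIN}
\sup_{t\in[0,T]}\Theta(\varphi(t),K(t))+\int_0^T\norm{\mu(t)-\mu_{K(t)}}_{H^1(\Omega)}^2\,\mathrm dt\le C\delta|\ln\delta| .
\end{equation}
Moreover, there is $b\in C^1([0,T];\R^N)$ with $|b|\le C\delta|\ln\delta|$ such that \eqref{MAIN} holds with the right-hand side $C\delta$ when $K(t)$ is replaced by $K(t)^{b(t)}$.
\end{theorem}

\begin{theorem}\label{THM:NEC}
Let $K(t)$, $t\in[0,T]$, be any polyhedral solution. Suppose that, along a sequence $\ep\to0$, we have $\gamma_\ep\to\gamma$ locally uniformly, and that weak solutions $(\varphi_\ep,\mu_\ep)$ satisfy
\[
E_\ep(\varphi_\ep(0))\to\sigma P(K(0)),\qquad \varphi_\ep\to\varphi_K\quad\text{in }L^1((0,T)\times\Omega).
\]
Then $K(t)$ is stable for every $t\in[0,T]$.
\end{theorem}

These theorems are proved in Sections~\ref{S5} and~\ref{S6}. An unstable polyhedron is exhibited in Remark~\ref{REM:EX}.

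\begin{remark}
\begin{enumerate}[label=(\alph*)]
\item If $\gamma_\ep\le(1+\ep)\gamma$, there are data with $\delta\le C\ep$. Let $s(x)$ be the function that equals $s$ on $\partial K^{s(\gamma(\nu_1),\dots,\gamma(\nu_N))}$ for small $|s|$, extended continuously by constants. Then $\gamma(\nabla s)=1$ near $\Gamma$. Let $q'=\sqrt{2F(q)}$ with $q(0)=0$. The coarea formula and the exponential decay of $q'$ give $\Theta(q(s/\ep),K)\le C\ep$.
\item No rate better than $\ep$ is possible. Put $m=\norm{\varphi-\varphi_K}_{L^1}$ and assume $E_\ep(\varphi)\le C$. Comparing $\varphi_K$ and $\varphi$ in $L^2$ with their translates by $h\nu_1$ near $S_1$ gives $c\sqrt h\le C\sqrt m+Ch/\sqrt\ep$. Taking $h$ to be a small multiple of $\ep$, we get $m\ge c\ep$.
\end{enumerate}
\end{remark}

\section{Geometry and potentials of admissible polyhedra}\label{S3}

In this section, $K$ is an admissible polyhedron.

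\subsection{Vector fields adapted to the facets}

\begin{lemma}\label{LEM:FIELDS}
There are $\rho,c>0$ and fields $B_1,\dots,B_N,\xi_0\in C_c^\infty(\Omega;\R^d)$, with $\xi_0$ taking values in $\W$, such that the following holds.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $B_k\cdot\nu_i=\delta_{ik}$ and $\xi_0\cdot\nu_i=\gamma(\nu_i)$ in a neighborhood of $S_i$.
\item Let $y\in\Gamma$ and $n\in\cN$. Either $\xi_0(y)\cdot n\le\gamma(n)-c$, or there is $i$ such that $B_k(x)\cdot n=\delta_{ik}$ for all $k$ and all $x$ with $|x-y|<\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $\Gamma$ by finitely many balls with centers $y_l\in\Gamma$ whose closures lie in $\Omega$ and meet only the facets $S_i$ with $i\in I(y_l)$. Choose smooth $\omega_l\ge0$ supported in these balls, with $\sum\omega_l\le1$ and equality near $\Gamma$. By linear independence, there are vectors $b_{kl}$ with $b_{kl}\cdot\nu_i=\delta_{ik}$ for $i\in I(y_l)$. For some $\rho>0$, the fields $B_k=\sum_l\omega_lb_{kl}$ satisfy $B_k\cdot\nu_i=\delta_{ik}$ within distance $2\rho$ of $S_i$.

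Take a second such partition $\omega_l'$, with centers $y_l'$ and radii less than $\rho$, and put $\xi_0=\sum_l\omega_l'z_{y_l'}$. This gives (a). Let $c$ be the smallest positive value of $\gamma(n)-z_{y_l'}\cdot n$. If the first alternative in (b) fails, there is $l$ with $\omega_l'(y)>0$ and $z_{y'_l}\cdot n=\gamma(n)$. Then $n=\nu_i$ for some $i\in I(y_l')$, and $\dist(y,S_i)<\rho$. So the second alternative holds.
\end{proof}

For small $a$, the map $\Psi^a=\mathrm{id}+\sum_ka_kB_k$ is a diffeomorphism of $\Omega$, and (a) shows that $\Psi^a(K)=K^a$. For $K^a$ we always use the fields $B_k\circ(\Psi^a)^{-1}$ and $\xi_0\circ(\Psi^a)^{-1}$. They satisfy the lemma with $\rho/2$ in place of $\rho$. With this convention, \emph{all constants in Sections~\ref{S3} and~\ref{S4} are uniform over the polyhedra $K^a$ with $a$ small}.

By (a), the divergences of $\xi_0$ and $B_k$ on a facet agree with their tangential divergences, and $\xi_0\cdot\tau_i=\alpha_i$ on $\partial S_i$. Hence $k_i=\int_{S_i}\Div\xi_0$ and
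\begin{equation}\label{Q2}
Q_i(g)=\int_{S_i}\big[T_i(y,\nabla g)+r_Kg\big],\qquad
T_i(y,q)=\max_{z\in\W_i}(\xi_0(y)-z)\cdot q\ge0,
\end{equation}
where $r_K=\Div\xi_0-f_K$ has mean zero on every facet.

For $X=gB_i$ with $g\in C^\infty(\R^d)$, the field $\xi_0\Div X+D\xi_0\,X-X\Div\xi_0-DX\,\xi_0$ is divergence free. Its flux through $\Gamma$ vanishes, and by (a) this reads
\begin{equation}\label{FLUX}
\int_\Gamma\gamma(\nu)\Div(gB_i)=\int_{S_i}\big[g\Div\xi_0+\xi_0\cdot\nabla g\big].
\end{equation}
With $g=1$, we obtain
\begin{equation}\label{DP}
\partial_{a_i}P(K^a)\big|_{a=0}=\int_\Gamma\gamma(\nu)\Div B_i=k_i .
\end{equation}

\subsection{A calibration}

Put $v=\sum_kB_k$ and $\Phi(y,s)=y+sv(y)$ for $y\in\Gamma$. Since $v\cdot\nu=1$, near any $y_0\in\Gamma$ the function $\chi_K$ is non-increasing in all directions close to $v(y_0)$. So $K$ is locally a Lipschitz subgraph in the direction $v(y_0)$. Near $(y_0,0)$, the map $\Phi$ differs from $(y,s)\mapsto y+sv(y_0)$ by a map with small Lipschitz constant. For small $r$, it is therefore a bi-Lipschitz map from $\Gamma\times(-2r,2r)$ onto a neighborhood of $\Gamma$. The point $\Phi(y,s)$ belongs to $K$ exactly if $s<0$, and its distance to $\Gamma$ is comparable to $|s|$. The Jacobian of $\Phi$ is $J=1+O(|s|)$. We also require $2r\norm v_\infty<\rho$.

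Let $\vartheta\in C_c^\infty((-2r,2r);[0,1])$ equal $1$ on $[-r,r]$. We define
\[
\xi(\Phi(y,s))=\vartheta(s)\xi_0(y),\qquad \ell(x,p)=\gamma(p)-\xi(x)\cdot p,
\]
with $\xi=0$ elsewhere. The field $\xi$ is Lipschitz and takes values in $\W$, so $\ell\ge0$. For $|s|<r$, the set $\Phi(S_i,s)$ is parallel to $S_i$, and $\xi\cdot\nu_i=\gamma(\nu_i)$ there. Consequently,
\begin{equation}\label{DIVXI}
(\Div\xi)(\Phi(y,s))=\Div\xi_0(y)+O(|s|).
\end{equation}

\begin{lemma}\label{LEM:KEY}
For all $x\in\Omega$ and $p\in\R^d$, we have $|DB_k(x)^Tp|\le C\ell(x,p)$. If $x=\Phi(y,s)$ with $|s|<2r$, then also
\[
|DB_k(y)^Tp|+(v(y)\cdot p)_-\le C\ell(x,p).
\]
The constant does not depend on $r$.
\end{lemma}

\begin{proof}
Outside the image of $\Phi$ we have $\ell=\gamma(p)\ge c|p|$. Let $x=\Phi(y,s)$. The vector $p$ lies in the normal cone of $\W$ at a point where $z\cdot p$ is maximal. Thus $p=\sum_{n\in\cN}\lambda_nn$ with $\lambda_n\ge0$ and $\gamma(p)=\sum\lambda_n\gamma(n)$, and therefore
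\[
\ell(x,p)=\sum_n\lambda_n\big(\gamma(n)-\xi(x)\cdot n\big).
\]
All brackets are non-negative. If $n$ satisfies the first alternative of Lemma~\ref{LEM:FIELDS}(b), its bracket is at least $\min\{c,\gamma(n)\}$. For every other $n$, we have $DB_k(x)^Tn=DB_k(y)^Tn=0$ and $v(y)\cdot n=1$. The claims follow.
\end{proof}

\subsection{Potentials of the facets}

Let $\zeta_j\in H^1(\Omega)$ be the function of mean zero with
\[
\intO\nabla\zeta_j\cdot\nabla\eta=\int_{S_j}\eta-|S_j|\mean\eta_\Omega\qquad\text{for all }\eta\in H^1(\Omega),
\]
and let $\zeta_j^a$ be the corresponding function for $K^a$. We put
\[
\Lambda(x)=1+\Big|\ln\dist\Big(x,\bigcup\nolimits_i\partial S_i\Big)\Big| .
\]

\begin{lemma}\label{LEM:POT}
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The function $\zeta_j$ is bounded. On compact subsets of $\Omega$, it satisfies $|\nabla\zeta_j|\le C\Lambda$ and belongs to $C^{0,1/2}$.
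\item The map $a\mapsto\zeta_j^a\circ\Psi^a$ is smooth with values in $L^\infty(\Omega)$.
\item $\norm{\zeta_j^a-\zeta_j}_{H^1(\Omega)}^2\le C|a|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be the fundamental solution of $-\Delta$, and put $N^a(x)=\int_{\Psi^a(S_j)}G(x-y)\,\mathrm dy$. The derivative of $N^0$ in the direction $\nu_j$ is a normalized solid angle and hence bounded. Its tangential gradient is $-\int_{\partial S_j}G(x-y)\tau_j\,\mathrm dy=O(\Lambda)$. Moreover,
\[
N^a(\Psi^a(x))=\int_{S_j}G\Big(\big(I+\textstyle\sum_ka_kM_k(x,y)\big)(x-y)\Big)J^a(y)\,\mathrm dy,
\]
where the matrices $M_k$ are bounded and $J^a$ is the tangential Jacobian of $\Psi^a$. Each $a$-derivative of the integrand is bounded by $C(1+|G(x-y)|)$. So (a) and (b) hold for $N^a$.

The remainder $\zeta_j^a-N^a$ solves a Neumann problem with constant right-hand side, bounded boundary data and prescribed mean, all of which depend smoothly on $a$. By Stampacchia's $L^\infty$-estimate and interior regularity, it depends smoothly on $a$ in $L^\infty(\Omega)$ and in $C^\infty_{\rm loc}(\Omega)$. This proves (a) and (b).

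Finally, apply the trace inequality $\norm\psi_{L^2(S_j)}^2\le C\norm\psi_{L^2}\norm\psi_{H^1}$ to $\psi=\eta\circ\Psi^a-\eta$. It gives $|\int_{\Psi^a(S_j)}\eta-\int_{S_j}\eta|\le C|a|^{1/2}\norm\eta_{H^1}$, which implies (c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP:ODE}]
(a) The matrix $\mathsf G_{ij}=\int_{S_i}\zeta_j=\intO\nabla\zeta_i\cdot\nabla\zeta_j$ is positive definite, since the $\zeta_j$ are linearly independent. Equation \eqref{LIN1} is equivalent to
\begin{equation}\label{MUK}
\sum_jV_j|S_j|=0,\qquad\mu_K=2\beta\sum_jV_j\zeta_j+\lambda\quad\text{with }\lambda\in\R .
\end{equation}
Then \eqref{LIN2} becomes $4\beta^2(\mathsf GV)_i+2\beta\lambda|S_i|=-\sigma k_i$. This linear system for $(V,\lambda)$ is invertible, and its coefficients are smooth in $a$ by Lemma~\ref{LEM:POT}(b).

(b) For $y\in S_i$, we have $T_i(y,q)=\lim_{t\to\infty}\ell(y,t\nu_i-q)$ and $DB_k(y)^T\nu_i=0$. Lemma~\ref{LEM:KEY} thus gives $|DB_k(y)^Tq|\le CT_i(y,q)$. For $g\in H^1(\Psi^a(S_i))$ and $\tilde g=g\circ\Psi^a$, it follows that
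\[
T_i(y,\nabla\tilde g(y))\le(1+C|a|)\,T_i\big(y,\nabla g(\Psi^a(y))\big).
\]
The function $J^a\,r_{K^a}\circ\Psi^a$ has mean zero on $S_i$, and it equals $r_K+O(|a|)$ by Lemma~\ref{LEM:POT}(b). By \eqref{Q2}, the functional $Q_i^a$ of $K^a$ therefore satisfies
\[
Q_i^a(g)\ge(1-C|a|)Q_i(\tilde g)-C|a|\int_{S_i}|\tilde g-\mean{\tilde g}_{S_i}| .
\]
For small $a$, this gives \eqref{STAB} for $K^a$ with the constant $\kappa/8$.

(c) On the component $x_0+R\W$, put $z(y)=(y-x_0)/R$. This field has tangential divergence $(d-1)/R$ and satisfies $z\cdot\tau_i=\alpha_i$. Hence $V=0$, $f_K=(d-1)/R$, and
\[
Q_i(g)=\int_{S_i}\max_{z'\in\W_i}(z(y)-z')\cdot\nabla g\ge\frac1R\int_{S_i}\dist(y,\partial S_i)|\nabla g| .
\]
Now \eqref{STAB} follows from the inequality $\norm{g-\mean g_S}_{L^1(S)}\le C\norm{\dist(\cdot,\partial S)\nabla g}_{L^1(S)}$, which holds on bounded Lipschitz domains $S$, see \cite{BS}.
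\end{proof}

To detect parallel displacements of the facets, we use the test functions and the matrix
\begin{equation}\label{MOM}
\hat\zeta_j=\frac{\zeta_j}{|S_j|}-\frac{\zeta_N}{|S_N|}\quad(j<N),\qquad\hat\zeta_N=1,\qquad
\mathsf M_{ji}=2\beta\int_{S_i}\hat\zeta_j .
\end{equation}
The matrix $\mathsf M$ is invertible. Indeed, if $\mathsf M\eta=0$, the last row gives $\sum\eta_i|S_i|=0$. Then $\sum\eta_j\zeta_j$ is a linear combination of the $\hat\zeta_j$, so that $\eta\cdot\mathsf G\eta=0$.

\section{Comparison of a phase field with a polyhedron}\label{S4}

Let $K$ be admissible, and let $\varphi\in H^1(\Omega)$ with $|\varphi|\le1$. We write $\chi=\chi_K$, $\Theta=\Theta(\varphi,K)$ and
\begin{equation}\label{DEFS}
w=\varphi-\varphi_K,\quad m=\intO|w|,\quad
\cR=E_\ep(\varphi)-\sigma P(K)-\intO\mu_Kw,\quad Y_j=\intO\hat\zeta_jw .
\end{equation}
These quantities do not depend on the auxiliary fields, and $|\cR|+|Y|\le C\Theta$.

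\subsection{The excess energy}

Put $u=\sigma^{-1}\int_\varphi^\beta\sqrt{2F}$ and $p=-\nabla u=\sigma^{-1}\sqrt{2F(\varphi)}\,\nabla\varphi$. Since $F(s)\ge c(|s|-\beta)^2$, we have
\begin{equation}\label{PW}
|u-\chi|\le C|w|,\qquad |w+2\beta(u-\chi)|+\dist(u,\{0,1\})\le C\sqrt{F(\varphi)} .
\end{equation}
As $P(K)=\int_K\Div\xi$, the excess energy
\begin{equation}\label{EXC}
\cE:=\intO\big[e_\ep(\varphi)-\sigma\xi\cdot p\big]=E_\ep(\varphi)-\sigma P(K)-\sigma\intO(u-\chi)\Div\xi
\end{equation}
satisfies $\cE\le C\Theta$.

\begin{lemma}\label{LEM:EXC}
The integrand of $\cE$ is non-negative, and
\begin{gather}
\sigma\intO\ell(x,p)+\frac1{2\ep}\intO\big(\ep\gamma_\ep(\nabla\varphi)-\sqrt{2F(\varphi)}\big)^2\le\cE,\label{E1}\\
\intO\ep\gamma_\ep(\nabla\varphi)\,\ell(x,\nabla\varphi)\le C\cE,\qquad
\intO\sqrt{F(\varphi)}\le C\big(\ep+\sqrt{\ep\cE}\big).\label{E2}
\end{gather}
\end{lemma}

\begin{proof}
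Let $\omega=\gamma_\ep(\nabla\varphi)$, $\eta=\ep\omega-\sqrt{2F(\varphi)}$ and $\ell_\ep=\omega-\xi\cdot\nabla\varphi$. Then $\ell(x,\nabla\varphi)\le\ell_\ep\le C\omega$, and the integrand of $\cE$ equals $\eta^2/(2\ep)+\sqrt{2F}\,\ell_\ep$. This gives \eqref{E1}.

Where $\ep\omega\le2\sqrt{2F}$, we have $\ep\omega\ell_\ep\le2\sqrt{2F}\ell_\ep$. Elsewhere, $\eta\ge\ep\omega/2$, and so $\ep\omega\ell_\ep\le C\eta^2/\ep$. Hence $\intO\ep\omega\ell_\ep\le C\cE$, and in particular $\intO\ep\ell_\ep^2\le C\cE$. For the last claim, we integrate the identity
\[
\sqrt{2F}=-\eta+\ep\ell_\ep+\ep\xi\cdot\nabla\varphi,
\]
using the Cauchy--Schwarz inequality for the first two terms and integration by parts for the third.
\end{proof}

\subsection{Linear coercivity}

\begin{proposition}\label{PROP:COER}
If $K$ is strictly stable, there is $C_*>0$ such that
\[
\cX:=\cR+C_*\big(\ep+\Theta^{9/8}\big)\ge0\qquad\text{and}\qquad\Theta\le C(\cX+|Y|).
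\]
\end{proposition}

\begin{proof}
We proceed in four steps.

\textit{Step 1: The remainder.} We claim that
\begin{equation}\label{Z}
\cZ:=\intO\dist(x,\Gamma)^{1/2}|u-\chi|+\intO\sqrt{F(\varphi)}\le C\big(\ep+\sqrt{\ep\cE}+\Theta^{9/8}\big).
\end{equation}
As $\cZ\le C$, we may assume $\Theta\le1$. For $\varrho\in(0,1]$, let $\psi$ be a cutoff with $|\nabla\psi|\le2/\varrho$ that vanishes within distance $\varrho/2$ of $\Gamma$ and equals $1$ beyond distance $\varrho$. By \eqref{E1},
\[
\intO\psi\,\gamma(p)=\intO\psi\,\ell(x,p)+\intO(u-\chi)\Div(\psi\xi)\le C\Theta/\varrho .
\]
So $\psi(u-\chi)$ has norm at most $C\Theta/\varrho$ in $W^{1,1}(\Omega)\hookrightarrow L^{3/2}(\Omega)$. By \eqref{PW}, we have $|u-\chi|\le C\sqrt F+C|u-\chi|^{3/2}$. It follows that
\[
\cZ\le C\varrho^{1/2}\Theta+C(\Theta/\varrho)^{3/2}+C\intO\sqrt F .
\]
Choosing $\varrho=\Theta^{1/4}$ and using \eqref{E2}, we obtain \eqref{Z}.

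\textit{Step 2: The height function.} With $\lambda(s)=1-|s|/r$, define
\[
h(y)=\int_{-r}^r\lambda(s)\,(u-\chi)(\Phi(y,s))\,\mathrm ds,\qquad y\in\Gamma .
\]
Since $\chi(\Phi(y,s))$ does not depend on $y$, we have $h\in H^1(S_i)$ for each $i$. For $y\in S_i$ and $z\in\W_i$, the vector $\tau=\xi_0(y)-z$ is tangential. With $x=\Phi(y,s)$, we have $-\tau\cdot p\le\ell(x,p)$. By Lemma~\ref{LEM:KEY},
\[
\tau\cdot\nabla h(y)=-\int_{-r}^r\lambda\,\big(\tau+sDv(y)\tau\big)\cdot p\,\mathrm ds\le\int_{-r}^r\lambda\,(1+C|s|)\,\ell(x,p)\,\mathrm ds .
\]
Neither this constant nor the one in $J=1+O(|s|)$ depends on $r$. We may therefore assume that $r$ was chosen so small that $\lambda(1+C|s|)\le J$. Taking the maximum over $z$ and using \eqref{E1}, we find
\begin{equation}\label{PROJ}
\sigma\sum_i\int_{S_i}T_i(y,\nabla h)\le\cE .
\end{equation}

\textit{Step 3: Use of the stability condition.} Let $\zeta$ be a bounded function that satisfies $\zeta(\Phi(y,s))=\zeta_0(y)+O(|s|^{1/2})$ for some bounded $\zeta_0$ on $\Gamma$. Since $J-\lambda=O(|s|)$,
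\begin{equation}\label{TEST}
\intO\zeta\,(u-\chi)=\int_\Gamma\zeta_0h+O(\cZ).
\end{equation}
By \eqref{DIVXI} and Lemma~\ref{LEM:POT}(a), this applies to $\zeta=\Div\xi-f_K$ with $\zeta_0=r_K$. Together with \eqref{PW} and \eqref{EXC}, it gives
\[
\cR=\cR'+O(\cZ),\qquad\text{where }\cR'=\cE+\sigma\int_\Gamma r_Kh .
\]
Put $\bar h_i=\mean h_{S_i}$ and $n_h=\sum_i\int_{S_i}|h-\bar h_i|$. By \eqref{PROJ}, \eqref{Q2} and \eqref{STAB},
\[
\cR'\ge\sigma\sum_iQ_i(h)\ge\sigma\kappa\,n_h .
\]
As $r_K$ has mean zero on each facet, also $\cE\le\cR'+Cn_h\le C\cR'$. We insert \eqref{Z} and absorb $\sqrt{\ep\cE}$ by Young's inequality. For $C_*$ large enough, this yields
\begin{equation}\label{C1}
\cE+n_h+\cZ\le C\cX .
\end{equation}
In particular, $\cX\ge0$. Applying \eqref{TEST} to $\hat\zeta_j$ gives $Y=-\mathsf M\bar h+O(n_h+\cZ)$. Since $\mathsf M$ is invertible, we conclude that
\begin{equation}\label{C2}
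\int_\Gamma|h|\le C(\cX+|Y|).
\end{equation}

\textit{Step 4: From the height to the $L^1$-error.} Let $H^\pm(y)=\int_{-r}^r\lambda\,(u-\chi)_\pm\,\mathrm ds$, so that $H^++H^-=|h|+2\min\{H^+,H^-\}$. For almost every $y$, the function $s\mapsto u(\Phi(y,s))$ is absolutely continuous. If $u\ge\frac13$ on $(-r,0)$, then $(u-\chi)_-\le2\dist(u,\{0,1\})$ on $(-r,r)$. If $u\le\frac23$ on $(0,r)$, the same bound holds for $(u-\chi)_+$. If neither is the case, then $\int_{-r}^r(\partial_su)_+\,\mathrm ds\ge\frac13$, while $H^\pm\le C$. As $(\partial_su)_+=(v(y)\cdot p)_-$, Lemma~\ref{LEM:KEY} and \eqref{PW} show that in all cases
\[
\min\{H^+,H^-\}\le C\int_{-r}^r\big[\sqrt F+\ell(x,p)\big]\,\mathrm ds .
\]
Therefore
\[
m\le C\int_\Gamma(H^++H^-)+C\cZ\le C\int_\Gamma|h|+C(\cE+\cZ).
\]
By \eqref{EXC}, we have $\Theta\le\cE+Cm$. The assertion now follows from \eqref{C1} and \eqref{C2}.
\end{proof}

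\subsection{An approximate Gibbs--Thomson law}

Assume in addition that $\mu\in H^1(\Omega)$ satisfies \eqref{VI}. Following Luckhaus and Modica \cite{LM}, we use inner variations. For $X\in C_c^\infty(\Omega;\R^d)$ and $\eta=\varphi\circ(\mathrm{id}+tX)^{-1}$, we have
\[
E_\ep(\eta)=\intO\Big[\frac\ep2\gamma_\ep\big((I+tDX)^{-T}\nabla\varphi\big)^2+\frac1\ep F(\varphi)\Big]\det(I+tDX),
\]
and $(\eta-\varphi)/t\to-X\cdot\nabla\varphi$ in $L^2(\Omega)$. Letting $t\searrow0$ in \eqref{VI} gives
\begin{equation}\label{INNER}
\intO\varphi\Div(\mu X)\le\intO\Big[e_\ep(\varphi)\Div X+\ep\gamma_\ep(\nabla\varphi)\,\gamma_\ep'\big(\nabla\varphi;-DX^T\nabla\varphi\big)\Big].
\end{equation}
Here $\gamma_\ep'(\cdot\,;q)$ is the one-sided derivative in the direction $q$. By $(\mathbf{A3})$, its modulus is at most $C|q|$.

\begin{proposition}\label{PROP:GT}
Let $\tilde\mu=\mu-\mu_K$ and $D=\intO|\nabla\tilde\mu|^2$. There is $\Theta_0>0$ such that, if $\Theta\le\Theta_0$,
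\begin{gather}
\norm{\tilde\mu}_{H^1(\Omega)}^2\le C(D+\Theta),\label{GT1}\\
2\beta\int_{S_j}\tilde\mu=\intO w\,B_j\cdot\nabla\mu_K+O\big(\Theta+\sqrt{\Theta D}\big)\qquad\text{for all }j.\label{GT2}
\end{gather}
Stability of $K$ is not required.
\end{proposition}

\begin{proof}
We take $X=\pm B_j$ in \eqref{INNER}. The last term is $O(\cE)$ by Lemma~\ref{LEM:KEY} and \eqref{E2}. Since the integrand of $\cE$ is non-negative, we get
\[
\intO\varphi\Div(\mu B_j)=\sigma\intO\xi\cdot p\,\Div B_j+O(\cE)
=\sigma\intO u\Div(\xi\Div B_j)+O(\cE).
\]
Replacing $u$ by $\chi$ and using \eqref{DP}, we see that the right-hand side is $\sigma k_j+O(\Theta)$. The left-hand side equals $\intO w\Div(\mu B_j)-2\beta\int_{S_j}\mu$. By \eqref{LIN2} and $\norm w_{L^2}^2\le2m$, it follows that
\[
2\beta\int_{S_j}\tilde\mu=\intO w\,B_j\cdot\nabla\mu_K+O\big(\Theta+\sqrt\Theta\,\norm{\tilde\mu}_{H^1}\big).
\]
The first term on the right is $O(\sqrt\Theta)$. For small $\Theta$, the Poincar\'e inequality $\norm{\tilde\mu}_{H^1}\le C\sqrt D+C|\int_{S_1}\tilde\mu|$ therefore gives \eqref{GT1}, and then \eqref{GT2}.
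\end{proof}

\section{Convergence to strictly stable polyhedral solutions}\label{S5}

\begin{proof}[Proof of Theorem~\ref{THM:CONV}]
We cover $[0,T]$ by finitely many intervals on each of which $K(t)$ is a small parallel displacement of a fixed polyhedron. By Proposition~\ref{PROP:ODE}(b), there is $b_0>0$ such that the results of Sections~\ref{S3} and~\ref{S4} hold with common constants for all $K(t)^b$ with $t\in[0,T]$ and $|b|\le b_0$. Put $L=|\ln\delta|$.

\textit{Step 1: The comparison polyhedron.} Let $C_1>0$ be a constant to be fixed in Step~4. We define $b(t)$ by
\begin{equation}\label{FEED}
\dot b=V(K(t)^b)-V(K(t))+U,\qquad U=-C_1L\,\mathsf M^{-1}Y,\qquad b(0)=0,
\end{equation}
where $\mathsf M$ and $Y$ are formed from $K(t)^b$ and $\varphi(t)$. The right-hand side is continuous in $(t,b)$, so Peano's theorem provides a $C^1$-solution.

From now on, all quantities refer to $\varphi(t)$ and $\tilde K(t)=K(t)^{b(t)}$, and we write $V=V(\tilde K)$ and $\bar\mu=\mu_{\tilde K}$. The facets of $\tilde K$ move with velocity $V+U$. By \eqref{EN}, the function $\Theta$ is continuous in time, and $\Theta(0)\le\delta$. We continue the solution to a maximal interval $[0,T_*)$, $T_*\le T$, on which
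\begin{equation}\label{BOOT}
|b|<b_0\qquad\text{and}\qquad\Theta<\delta^{8/9}.
\end{equation}
On this interval, $|U|\le CC_1L\delta^{8/9}$. Taking $\delta_0$ small, depending on $C_1$, we may assume $|U|\le1/L\le1$ and $\Theta\le\Theta_0$. The constants in Steps~2 and~3 are then independent of $C_1$.

By Proposition~\ref{PROP:COER} and \eqref{BOOT}, the function $\cX_\delta=\cR+(2C_*+1)\delta$ satisfies
\begin{equation}\label{XD}
\cX_\delta\ge\delta,\qquad\Theta\le C(\cX_\delta+|Y|),\qquad\cX_\delta(0)+|Y(0)|\le C\delta .
\end{equation}
We also record that
\begin{equation}\label{LOG}
\intO\Lambda|w|\le Lm+2\intO(\Lambda-L)_+\le Lm+C\delta .
\end{equation}

\textit{Step 2: Evolution of the relative energy.} Let $\zeta$ be $\bar\mu$ or one of the $\hat\zeta_j$. By Lemma~\ref{LEM:POT}(b), \eqref{MUK} and the chain rule,
\begin{equation}\label{MAT}
\partial_t\zeta=-\sum_k(V_k+U_k)B_k\cdot\nabla\zeta+O(1).
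\end{equation}
In particular, $\zeta$ is bounded in $H^1(\Omega)$ and $\partial_t\zeta$ is bounded in $L^2(\Omega)$. From \eqref{WF}, the transport theorem for $\tilde K$ and \eqref{LIN1}, we obtain at almost every time
\begin{equation}\label{TR}
\ddt\intO\zeta w=\intO w\,\partial_t\zeta-\intO\nabla\zeta\cdot\nabla\tilde\mu+2\beta\sum_iU_i\int_{S_i}\zeta .
\end{equation}
By \eqref{DP} and \eqref{LIN},
\begin{equation}\label{PDOT}
\ddt\sigma P(\tilde K)=\sigma\sum_ik_i(V_i+U_i)=-\intO|\nabla\bar\mu|^2-2\beta\sum_iU_i\int_{S_i}\bar\mu .
\end{equation}
We combine \eqref{EN}, \eqref{PDOT} and \eqref{TR} with $\zeta=\bar\mu$. The surface terms containing $U$ cancel, and \eqref{LIN1} gives
\[
\dot\cR=-D-\intO\nabla\bar\mu\cdot\nabla\tilde\mu-\intO w\,\partial_t\bar\mu
=-D-2\beta\sum_jV_j\int_{S_j}\tilde\mu-\intO w\,\partial_t\bar\mu .
\]
Now we insert \eqref{GT2} and \eqref{MAT}. The terms $V_j\intO wB_j\cdot\nabla\bar\mu$ cancel as well, which leaves
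\[
\dot\cR=-D+\sum_jU_j\intO w\,B_j\cdot\nabla\bar\mu+O\big(\Theta+\sqrt{\Theta D}\big).
\]
The sum is $O(m+\delta)$ by Lemma~\ref{LEM:POT}(a), \eqref{LOG} and $|U|\le1/L$. With \eqref{XD} and Young's inequality, we conclude that
\begin{equation}\label{D1}
\dot\cX_\delta+\tfrac12D\le C_0(\cX_\delta+|Y|).
\end{equation}

\textit{Step 3: Evolution of the moments.} For $j<N$, we have $\intO\nabla\hat\zeta_j\cdot\nabla\tilde\mu=\mean{\tilde\mu}_{S_j}-\mean{\tilde\mu}_{S_N}$, and this integral vanishes for $j=N$. Hence \eqref{TR}, \eqref{MAT} and \eqref{GT2} give
\[
\dot Y=\mathsf MU+O\Big(\intO\Lambda|w|+\Theta+\sqrt{\Theta D}\Big),\qquad\mathsf MU=-C_1LY .
\]
Using \eqref{LOG} and \eqref{XD}, and enlarging $C_0$, we obtain
\begin{equation}\label{D2}
\ddt|Y|\le-C_1L|Y|+C_0L(\cX_\delta+|Y|)+\tfrac14D .
\end{equation}

\textit{Step 4: Conclusion.} We fix $C_1=C_0+1$ and take $\delta_0$ so small that $L\ge C_0$. Adding $C_0/L$ times \eqref{D2} to \eqref{D1} yields
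\[
\ddt\Big(\cX_\delta+\frac{C_0}L|Y|\Big)+\tfrac14D\le(C_0+C_0^2)\,\cX_\delta .
\]
By Gronwall's lemma, $\sup\cX_\delta+\int_0^{T_*}D\,\mathrm dt\le C\delta$. Inequality \eqref{D2} now reads $\ddt|Y|+L|Y|\le CL\delta+\frac14D$, and so $|Y|\le C\delta$. Thus $\Theta\le C\delta$ by \eqref{XD}. From \eqref{FEED} we get $|\dot b|\le C|b|+CL\delta$, and hence $|b|\le CL\delta$.

For small $\delta_0$, these bounds improve \eqref{BOOT} strictly. Therefore $T_*=T$, and $b$ and all the bounds extend to $[0,T]$. With \eqref{GT1}, we have shown
\[
\sup_{[0,T]}\Theta(\varphi,\tilde K)+\int_0^T\norm{\mu-\mu_{\tilde K}}_{H^1(\Omega)}^2\,\mathrm dt\le C\delta .
\]
Finally, by Lemma~\ref{LEM:POT}(c) and \eqref{MUK},
\[
\norm{\varphi_{\tilde K}-\varphi_K}_{L^1(\Omega)}+|P(\tilde K)-P(K)|+\norm{\mu_{\tilde K}-\mu_K}_{H^1(\Omega)}^2\le C|b|\le CL\delta .
\]
This proves \eqref{MAIN}.
\end{proof}

\section{Necessity of facet stability}\label{S6}

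\begin{proof}[Proof of Theorem~\ref{THM:NEC}]
We use the notation of Section~\ref{S4} for $\varphi_\ep(t)$ and $K(t)$, and we do not relabel subsequences.

\textit{Step 1: Convergence of energies and potentials.} By \eqref{EN}, $\nabla\mu_\ep$ is bounded in $L^2((0,T)\times\Omega)$. By \eqref{LIN1}, the pair $(\varphi_K,\mu_K)$ satisfies \eqref{WF} in the sense of distributions in time. Passing to the limit in \eqref{WF} therefore gives $\nabla\mu_\ep\rightharpoonup\nabla\mu_K$. As in \eqref{PDOT}, we have $\ddt\sigma P(K)=-\intO|\nabla\mu_K|^2$. Hence \eqref{EN} and weak lower semicontinuity imply
\[
\limsup_{\ep\to0}E_\ep(\varphi_\ep(t))\le\sigma P(K(t))\qquad\text{for all }t.
\]
Along a subsequence, $m(t)\to0$ for almost every $t$. Since $\cE\ge0$, identity \eqref{EXC} then shows that $\Theta(t)\to0$. By the two energy identities, $\nabla\mu_\ep$ converges strongly in $L^2((0,t)\times\Omega)$ for these $t$. Along a further subsequence, we thus have $\Theta(t)+D(t)\to0$ for almost every $t$. We fix such a time. Then $\cE\to0$, and \eqref{GT1} gives $\mu_\ep\to\mu_K$ in $H^1(\Omega)$.

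\textit{Step 2: Convergence of the normals.} Let $H(x,q)$ be continuous on $\overline\Omega\times\R^d$ and positively one-homogeneous in $q$. We claim that
\begin{equation}\label{RESH}
\intO H(x,p_\ep)\to\int_\Gamma H(y,\nu).
\end{equation}
We have $u_\ep\to\chi$ in $L^1(\Omega)$, and $\intO\gamma(p_\ep)=\intO\ell(x,p_\ep)+\intO u_\ep\Div\xi\to P(K)$. Consider the measures $\gamma(p_\ep)\,\mathrm dx\otimes\delta_{p_\ep/\gamma(p_\ep)}$ on $\overline\Omega\times\{\gamma=1\}$. Let $\omega\otimes\pi_x$ be any weak limit, where the $\pi_x$ are probability measures with barycenters $\bar\pi_x$. Then
\[
\bar\pi_x\,\omega=\nu\,\mathcal H^{d-1}|_\Gamma\ \text{ in }\Omega,\qquad\gamma(\bar\pi_x)\le1,\qquad\omega(\overline\Omega)=P(K).
\]
This forces $\omega=\gamma(\nu)\mathcal H^{d-1}|_\Gamma$ and $\bar\pi_x=\nu/\gamma(\nu)$. Since $\nu\in\cN$, this point is a vertex of the polytope $\{\gamma\le1\}$. So $\pi_x$ is a Dirac measure, and \eqref{RESH} follows.

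\textit{Step 3: Passage to the limit in the inner variation.} Let $g\in C^\infty(\R^d)$, and take $X=gB_i$ in \eqref{INNER}. The left-hand side converges to $\sigma\int_{S_i}f_Kg$. As $\cE\to0$, the first term on the right converges to $\sigma\int_\Gamma\gamma(\nu)\Div X$. For the second term, fix $s>0$. By convexity and $\gamma_\ep\to\gamma$,
\[
\gamma_\ep'(q;-DX^Tq)\le H_s(x,q)+o(1)|q|,\qquad H_s(x,q)=\frac{\gamma(q-sDX^Tq)-\gamma(q)}s .
\]
By \eqref{E1}, replacing the factor $\ep\gamma_\ep(\nabla\varphi_\ep)$ by $\sqrt{2F(\varphi_\ep)}$ causes an error $O(\sqrt\cE)$. By \eqref{RESH}, the upper limit of the second term is therefore at most $\sigma\int_\Gamma H_s(y,\nu)$.

On $S_j$ we have $DX^T\nu_j=\delta_{ij}\nabla g$. So $\int_\Gamma H_s(y,\nu)$ tends to $\int_{S_i}\max_{z\in\W_i}(-z\cdot\nabla g)$ as $s\searrow0$. With \eqref{FLUX}, we arrive at
\[
\int_{S_i}f_Kg\le\int_{S_i}\Big[g\Div\xi_0+\max_{z\in\W_i}(\xi_0-z)\cdot\nabla g\Big].
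\]
The vectors $\xi_0-z$ are tangential, so by \eqref{Q2} this means $Q_i(g)\ge0$. For fixed smooth $g$, the expression \eqref{Q} is continuous in $t$. The inequality therefore holds at every time, and it extends to all $g\in H^1(S_i)$ by density.
\end{proof}

\begin{remark}\label{REM:EX}
Unstable polyhedra exist, so the averaged law \eqref{LIN2} alone does not describe the limit. Let $\W=[-1,1]^2$. Let $K_l$ be the union of two axis-parallel squares in $\Omega$, a fixed square $R$ and a square $R_l$ of side $l$ with fixed center $x_0\notin\overline R$. We claim that $K_l$ is unstable for all small $l$.

Here all $k_i$ equal $2$. Write $\mu_l=\mu_{K_l}$, and let $A_l$ be the largest $|V_i|$ among the sides of $R$. Since $\sum V_i|S_i|=0$, we have $\norm{\nabla\mu_l}_{L^2}^2=-2\sigma\sum V_i\le CA_l/l$. The means of $\mu_l$ over $\partial R$ and $\partial R_l$ differ by at least $c/l$ and by at most $C|\ln l|^{1/2}\norm{\nabla\mu_l}_{L^2}$. Hence $A_l\ge c/(l|\ln l|)\to\infty$.

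Testing \eqref{LIN1} with cutoff functions at scale $l$ gives $l|V_i|\le C\norm{\nabla\mu_l}_{L^2}\le CA_l|\ln l|^{1/2}$ on the sides of $R_l$. The source on $\partial R_l$ thus has total mass $O(A_l)$, and its absolute first moment about $x_0$ is $o(A_l)$. Along a subsequence of any sequence $l\to0$, the functions $\mu_l/A_l$ therefore converge locally uniformly in $\Omega\setminus\{x_0\}$. The limit $\mu_*$ is harmonic away from $\partial R\cup\{x_0\}$. Its normal derivative has a constant jump across each side of $R$, and these jumps are not all zero.

If the $K_l$ were stable along this sequence, the criterion for $d=2$ would give $|\int_If_{K_l}|\le2$ for every segment $I\subset\partial R$. Then $\mu_*=0$ on $\partial R$, and hence in $R$. By unique continuation from any one side, $\mu_*$ would agree outside $R$ with an affine function that vanishes on that side. Comparing two adjacent sides gives $\mu_*=0$, a contradiction.
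\end{remark}

\begin{thebibliography}{99}
\footnotesize

\bibitem{ABC} N.~D. Alikakos, P.~W. Bates, and X.~Chen. Convergence of the Cahn--Hilliard equation to the Hele-Shaw model. \emph{Arch. Ration. Mech. Anal.}, 128:165--205, 1994.

\bibitem{BGN} J.~W. Barrett, H.~Garcke, and R.~N\"urnberg. Stable phase field approximations of anisotropic solidification. \emph{IMA J. Numer. Anal.}, 34:1289--1327, 2014.

\bibitem{BN} G.~Bellettini and M.~Novaga. Approximation and comparison for nonsmooth anisotropic motion by mean curvature in $\R^N$. \emph{Math. Models Methods Appl. Sci.}, 10:1--10, 2000.

\bibitem{BNP} G.~Bellettini, M.~Novaga, and M.~Paolini. Characterization of facet breaking for nonsmooth mean curvature flow in the convex case. \emph{Interfaces Free Bound.}, 3:415--446, 2001.

\bibitem{BS} H.~P. Boas and E.~J. Straube. Integral inequalities of Hardy and Poincar\'e type. \emph{Proc. Amer. Math. Soc.}, 103:172--176, 1988.

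\bibitem{Br} H.~Brezis. \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, Amsterdam, 1973.

\bibitem{Ch} X.~Chen. Global asymptotic limit of solutions of the Cahn--Hilliard equation. \emph{J. Differential Geom.}, 44:262--311, 1996.

\bibitem{CNP} M.~Cicalese, Y.~Nagase, and G.~Pisante. The Gibbs--Thomson relation for non homogeneous anisotropic phase transitions. \emph{Adv. Calc. Var.}, 3:321--344, 2010.

\bibitem{DKCG} J.-M. Debierre, A.~Karma, F.~Celestini, and R.~Gu\'erin. Phase-field approach for faceted solidification. \emph{Phys. Rev. E}, 68:041604, 2003.

\bibitem{FZ} A.~Figalli and Y.~R.-Y. Zhang. Strong stability for the Wulff inequality with a crystalline norm. \emph{Comm. Pure Appl. Math.}, 75:422--446, 2022.

\bibitem{FHLS} J.~Fischer, S.~Hensel, T.~Laux, and T.~M. Simon. A weak-strong uniqueness principle for the Mullins--Sekerka equation. arXiv:2404.02682, 2024.

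\bibitem{FLS} J.~Fischer, T.~Laux, and T.~M. Simon. Convergence rates of the Allen--Cahn equation to mean curvature flow: a short proof based on relative entropies. \emph{SIAM J. Math. Anal.}, 52:6222--6233, 2020.

\bibitem{GKW} H.~Garcke, P.~Knopf, and J.~Wittmann. The anisotropic Cahn--Hilliard equation: regularity theory and strict separation properties. \emph{Discrete Contin. Dyn. Syst. Ser. S}, 16:3622--3660, 2023.

\bibitem{GK} H.~Garcke and C.~Kraus. An anisotropic, inhomogeneous, elastically modified Gibbs--Thomson law as singular limit of a diffuse interface model. \emph{Adv. Math. Sci. Appl.}, 20:511--545, 2010.

\bibitem{GOS} Y.~Giga, T.~Ohtsuka, and R.~Sch\"atzle. On a uniform approximation of motion by anisotropic curvature by the Allen--Cahn equations. \emph{Interfaces Free Bound.}, 8:317--348, 2006.

\bibitem{GR1} Y.~Giga and P.~Rybka. Quasi-static evolution of 3-D crystals grown from supersaturated vapor. \emph{Differential Integral Equations}, 15:1--15, 2002.

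\bibitem{GR2} Y.~Giga and P.~Rybka. Stability of facets of crystals growing from vapor. \emph{Discrete Contin. Dyn. Syst.}, 14:689--706, 2006.

\bibitem{Go} P.~G\'orka. Quasi-static evolution of polyhedral crystals. \emph{Discrete Contin. Dyn. Syst. Ser. B}, 9:309--320, 2008.

\bibitem{GM} M.~E. Gurtin and J.~Matias. Thermomechanics and the formulation of the Stefan problem for fully faceted interfaces. \emph{Quart. Appl. Math.}, 53:761--782, 1995.

\bibitem{LSU} T.~Laux, K.~Stinson, and C.~Ullrich. Diffuse-interface approximation and weak-strong uniqueness of anisotropic mean curvature flow. arXiv:2212.11939, 2022.

\bibitem{Le} N.~Q. Le. A Gamma-convergence approach to the Cahn--Hilliard equation. \emph{Calc. Var. Partial Differential Equations}, 32:499--522, 2008.

\bibitem{LM} S.~Luckhaus and L.~Modica. The Gibbs--Thompson relation within the gradient theory of phase transitions. \emph{Arch. Ration. Mech. Anal.}, 107:71--83, 1989.

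\bibitem{Pe} R.~L. Pego. Front migration in the nonlinear Cahn--Hilliard equation. \emph{Proc. Roy. Soc. London Ser. A}, 422:261--278, 1989.

\bibitem{SP} Sharp phase convergence and the initial chemical layer in the Cahn--Hilliard limit. Preprint, arXiv:2612.27816, 2026.

\end{thebibliography}

\end{document}
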